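# How many edge states does a large Hall sample lose at once?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how edge states are destroyed in a disordered quantum Hall sample whose width $M$ tends to infinity at a fixed, sufficiently large aspect ratio. For the square lattice with irrational flux and weak Gaussian, Cauchy or dilute-impurity disorder, we prove matching upper and lower bounds on the joint tail of the reflection amplitudes of all eigenchannels. On the exponential scale these amplitudes behave like independent Cauchy variables of width $e^{-\kappa M}$, where $\kappa$ is fixed by the clean density of states. In particular, $k$ edge states are lost with probability $e^{-k\kappa M}$, up to an error in the rate that vanishes with the disorder. At fixed weak disorder, a sample that has lost at least $k$ edge states has lost exactly $k$ with probability tending to one, and its other edge states remain exponentially close to perfect.

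---

In a strong magnetic field, the current through a two-dimensional conductor is carried by chiral channels along its boundaries. The conductance is quantized because an insulating bulk separates channels of opposite direction [1,2]. Disorder spoils this separation. When several edge states are present, one may ask whether they fail together or separately.

Qiao, Wang, Sun and Guo [3] studied this question numerically in samples of a few thousand sites. They found that the transmission eigenvalues leave 1, and later reach 0, one after another, and they left the large-sample limit open. A sequential picture had been proposed in Ref. [4], and individual modes were followed in later simulations [5]. Jain and Kivelson identified resonant tunneling through localized states as a mechanism of breakdown [6,7], and the role of chains of resonances in tunneling goes back to Lifshitz and Kirpichenkov and to Pendry [8]. Rigorous work has established the quantization of edge conductance and the coexistence of edge and localized states [9]. To our knowledge, it gives neither the sharp probability of a failure nor the number of channels involved.

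Here we obtain both. Ordered eigenvalues always cross a threshold in order, so the substance of "one by one" lies in how far apart they are. We show that when one edge state fails, the next is exponentially far from failing.

We first fix the model. On the strip of sites $z=(x,y)\in\mathbb Z\times\{1,\dots,M\}$, let $H=H_0+V$, where

$$
(H_0\psi)(x,y)=-e^{i\theta y}\psi(x+1,y)-e^{-i\theta y}\psi(x-1,y)-\psi(x,y+1)-\psi(x,y-1) \tag{1}
$$

and $\theta=2\pi\phi$. The potentials $v_z$ are independent with density $\rho$ in the sample $\Lambda=\{1\le x\le L\}$, and zero in the leads. At momentum $p$, $H_0$ reduces to

$$
h(p)\chi(y)=-\chi(y+1)-\chi(y-1)-2\cos(p+\theta y)\chi(y).
$$

We make three assumptions.

**(H1)** The flux $\phi$ is irrational, and $E$ lies in a gap of $H_0$ on $\mathbb Z^2$. With $dn$ the clean density of states, put

$$
\kappa=\int\ln|E-E'|\,dn(E')>0,\qquad g=\int\frac{dn(E')}{E'-E}. \tag{2}
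$$

We require $g\ne0$, which excludes at most one energy per gap. A single impurity of strength $v_*=-1/g$ then binds a state at $E$.

**(H2)** On the half-line $y\ge1$, $h(p)$ has eigenvalue $E$ at exactly $\nu\ge1$ momenta $p_1,\dots,p_\nu$, each with positive velocity.

This is the usual chiral edge [1]. It occurs at weak field for $E=-4+\theta\mathcal E$ with $2\nu-1<\mathcal E<2\nu+1$. There the harmonic approximation turns $(h+4)/\theta$ into $-\partial_Y^2+(Y+p/\sqrt\theta)^2$ on $Y>0$, whose $n$th Dirichlet level rises from $2n-1$ with strictly positive slope.

**(H3)** The density $\rho$ is bounded, and it is bounded below by a positive constant near $0$ and near $v_*$.

For $0<s<1$, we measure the disorder by the decoupling constant

$$
\lambda_s(\rho)=\sup_{\zeta\in\mathbb C}\frac{\int|v|^s|v-\zeta|^{-s}\rho(v)\,dv}{\int|v-\zeta|^{-s}\rho(v)\,dv}\ \ge\ \mathbb E|v|^s . \tag{3}
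$$

If $(1+v^2)\rho$ is bounded, both integrals are comparable to $(1+|\zeta|)^{-s}$. By scaling, Gaussian and Cauchy laws of width $W$ therefore have $\lambda_s=C_sW^s$. For a bounded example, take the uniform law of width $W$ and, with probability $n_{\rm imp}$, replace it by a fixed uniform law whose interval contains $v_*$ in its interior. Then $\lambda_s\le W^s+Cn_{\rm imp}$.

We call $M$ *admissible* if every $p_i+p_j+(M+1)\theta$ is at distance at least $M^{-2}$ from $2\pi\mathbb Z$. This prevents the two edges of the clean lead from hybridizing. By equidistribution, admissible widths have density one.

For large admissible $M$, the leads carry $\nu$ modes in each direction (Lemma 1). Collect these modes, normalized to unit current, in the row vector $\Phi(z)=(\Phi_+(z),\Phi_-(z))$, where $+$ denotes right movers. With $G_0=(H_0-E-i0)^{-1}$, the Green function, scattering states and scattering matrix are

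$$
G=(1+G_0V)^{-1}G_0,\qquad \Psi=(1+G_0V)^{-1}\Phi,\qquad S=1-i\Phi^\dagger V\Psi . \tag{4}
$$

The inverse exists almost surely. Let $r_1\ge\dots\ge r_\nu$ be the singular values of the reflection matrix $r=-i\Phi_-^\dagger V\Psi_+$. The eigenchannels have transmissions $T_j=1-r_j^2$.

**Theorem.** *Assume (H1) and (H2). There is $A_0$ such that, for every $A\ge A_0$ and $\epsilon>0$, there are $s\in(0,1)$ and $\lambda>0$ with the following property. Let $\rho$ satisfy (H3) and $\lambda_s(\rho)\le\lambda$, and let $\delta>0$. For all sufficiently large admissible $M$, all $A_0M\le L\le AM$, all $k\le\nu$ and all thresholds*

$$
1-\delta\ge t_1\ge\dots\ge t_k\ge e^{-(\kappa-\epsilon)M},
$$

*one has*

$$
e^{-\epsilon M}\prod_{j=1}^k\frac{e^{-\kappa M}}{t_j}\ \le\ \mathbb P(r_1>t_1,\dots,r_k>t_k)\ \le\ e^{\epsilon M}\prod_{j=1}^k\frac{e^{-\kappa M}}{t_j}. \tag{5}
$$

*Moreover, for every $L\le AM$,*

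$$
\mathbb E(r_1\cdots r_k)\le e^{-(k\kappa-\epsilon)M}. \tag{6}
$$

We draw three consequences, taking $\epsilon\ll\kappa$. In each, the disorder stays fixed as $M\to\infty$.

First, fix $R\in(0,1)$ and let $\mathcal N$ count the eigenchannels with $1-T_j>R$. The choices $R=0.001$ and $R=0.999$ count the channels called destroyed and closed in Ref. [3]. For every $R$, Eq. (5) gives

$$
\Big|\frac1M\ln\mathbb P(\mathcal N\ge k)+k\kappa\Big|\le2\epsilon,\qquad 
\mathbb P(\mathcal N>k\mid\mathcal N\ge k)\le e^{-(\kappa-4\epsilon)M}.
$$

Edge states are thus both destroyed and closed one at a time, and each costs the same exponential factor.

Second, the survivors are almost untouched. For $k<\nu$, take $t_{k+1}=e^{-(\kappa-3\epsilon)M}$ in Eq. (5). Conditionally on $\mathcal N\ge k$, this gives

$$
1-T_{k+1}\le e^{-2(\kappa-3\epsilon)M}
$$

with probability at least $1-e^{-\epsilon M}$.

Third, disorder averages single out one channel:

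$$
\mathbb E(1-T_1)=e^{-(\kappa+O(\epsilon))M},\qquad \mathbb E(1-T_k)=e^{-(2\kappa+O(\epsilon))M}\quad(k\ge2).
$$

The upper bounds follow from Eq. (6), since $r_1^2\le r_1$ and $r_k^2\le r_1r_2$. The lower bounds follow from Eq. (5), with $t_1=1/2$ in the first case and all $t_j=e^{-(\kappa-\epsilon)M}$ in the second.

These statements can be tested through conductance and shot noise. In dimensionless units, the conductance deficit $d=\sum_j(1-T_j)$ and the noise obey

$$
\sum_jT_j(1-T_j)=d(1-d)+2\sum_{i<j}r_i^2r_j^2 .
$$

Samples that leave the plateau therefore lie, with probability tending to one, exponentially close to the single-channel parabola $d(1-d)$. Equal sharing among the channels would give $d(1-d/\nu)$.

We now develop the tools for the proof. From $G_0-G_0^\dagger=i\Phi\Phi^\dagger$ and Eq. (4),

$$
G-G^\dagger=i\Psi\Psi^\dagger . \tag{7}
$$

If a potential $V'$ is added on a set $Z$, and $\mathcal T=V'(1+G_{ZZ}V')^{-1}$, the resolvent identity gives

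$$
G'=G-G\mathcal TG,\qquad \Psi'=\Psi-G\mathcal T\Psi,\qquad S'=S(1-i\Psi^\dagger\mathcal T\Psi). \tag{8}
$$

A rotation by $\pi$, followed by a gauge transformation, preserves $H_0$ and exchanges the two edges.

**Lemma 1.** *For each $0<\eta<\kappa$ there are $C,c>0$ such that, for large admissible $M$, the strip has $\nu$ modes in each direction, with*

$$
|\Phi_+(z)|\le Ce^{-(\kappa-\eta)y},\qquad |\Phi_-(z)|\le Ce^{-(\kappa-\eta)(M-y)} .
$$

*Furthermore $G_0=K+Y_++Y_-$, where*

$$
Y_+(z,z')=i\mathbf 1_{x\ge x'}\Phi_+(z)\Phi_+(z')^\dagger,\qquad Y_-(z,z')=i\mathbf 1_{x<x'}\Phi_-(z)\Phi_-(z')^\dagger,
$$

$$
|K(z,z')|\le Ce^{-c|x-x'|-(\kappa-\eta)|y-y'|}.
$$

*At fixed sites, $\Phi_+$ and $G_0$ converge to their half-plane versions as $M\to\infty$. Also $G_0(z,z)\to g$ when $z$ recedes from both edges.*

*Proof.* Outside the spectrum, the transfer matrices of $h(p)$ are uniformly hyperbolic, and their Lyapunov exponent is $\kappa$ by the Thouless formula [10]. The growing and decaying directions extend analytically to a strip $|\mathrm{Im}\,p|\le c$.

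Choose analytic vectors spanning these directions, with determinant one, in the coordinates $(\chi(1),\chi(0))$. Call their second components $\tilde f(p)$ and $f(p)$, respectively. After $n$ steps they become the corresponding vectors at $p+n\theta$, multiplied by $m_n(p)$ and $m_n(p)^{-1}$. Unique ergodicity of the rotation and continuity give, for small $c$,

$$
C^{-1}e^{(\kappa-\eta/2)n}\le|m_n(p)|\le Ce^{(\kappa+\eta/2)n}.
$$

The solution with $\chi_p(0)=0$ and $\chi_p(1)=1$ is

$$
\chi_p(n)=m_n(p)f(p)\tilde f(p+n\theta)-m_n(p)^{-1}\tilde f(p)f(p+n\theta). \tag{9}
$$

On $\{1,\dots,M\}$, Cramer's rule gives

$$
(h(p)-E)^{-1}(y,y')=\frac{\chi_p(y)\,\chi_{p+y'\theta}(M+1-y')}{\chi_p(M+1)},\qquad y\le y'. \tag{10}
$$

The real zeros of $f$ are the $p_j$, and they are simple because the velocities are nonzero. By reflection, those of $\tilde f$ are the $-p_j$. Shrink $c$ so that there are no other zeros in the strip.

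By admissibility and Rouché's theorem, $\chi_p(M+1)$ has exactly $2\nu$ zeros there. They are simple and lie near $p_j$ and $-p_j-(M+1)\theta$. They are real by conjugation symmetry.

At the zero near $p_j$, Eq. (9) gives $f(p)=O(M^2|m_{M+1}|^{-2})$. Hence $|\chi_p(y)|\le Ce^{-(\kappa-\eta)y}$, and the mode and its velocity converge to those of the half-line. The other $\nu$ modes follow by symmetry.

On $\mathrm{Im}\,p=\pm c$, the right side of Eq. (10) is bounded by $C|m_y/m_{y'}|$. Shift the Fourier integral for $G_0$ upward when $x\ge x'$, and downward otherwise. The residues give $Y_\pm$, and the shifted integral is $K$.

By Eq. (9), the resolvent (10) on these contours approaches the half-line resolvent as $M-y'\to\infty$. If also $y=y'\to\infty$, it approaches the whole-line diagonal element $(f\tilde f)(p+y\theta)$, whose average over $p$ is $g$. ∎

From now on $\eta$ is small and $s=1-\eta$. We write $X\lesssim Y$ if $X\le e^{C\eta M}Y$ for large $M$, where $C$ depends only on $E$ and $\phi$. We write $X\approx Y$ if this holds in both directions. Constants and powers of $M$ are absorbed in this notation. The number $\lambda$ is chosen after $\eta$ and $A$, independently of $M$.

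On $\Lambda$, define entrywise $Q=|K|^s+|Y_+|^s+|Y_-|^s$, and put $N=\sum_{n\ge0}(\lambda Q)^n$. The terms $Y_\pm$ do not decay along the edges, so the row sums of $Q$ grow with $L$. Chirality nevertheless makes the series converge.

**Lemma 2.** *For small $\lambda$ and $L\le AM$, the spectral radius of $\lambda Q$ is at most $1/2$, and*

$$
N(z,z')\lesssim e^{-\kappa|y-y'|}. \tag{11}
$$

*There is an integer $D$, depending only on $E$ and $\phi$, such that for $x'-x\ge DM$,*

$$
N(z,z')\lesssim e^{-\kappa(2M-y-y')},\qquad N(z',z)\lesssim e^{-\kappa(y+y')}. \tag{12}
$$

*Proof.* We use a weight that increases downstream on both edges:

$$
w(z)=\exp\big[\gamma x(1-2y/M)-a|y-y_0|\big].
$$

Here $y_0$ is arbitrary, $a=s(\kappa-\eta)-2\eta$ and $\gamma=\min(\eta/2A,\,sc/2)$. From $z$ to $z'$, the increase of $\gamma x(1-2y/M)$ is at most each of

$$
\gamma|x-x'|+\eta|y-y'|,\qquad \gamma(x'-x)+\eta y,\qquad \gamma(x-x')+\eta(M-y').
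$$

Apply these to $K$, $Y_+$ and $Y_-$, respectively. Since $|y-y'|\le\min(y+y',\,2M-y-y')$, we get

$$
Q(z,z')\,\frac{w(z')}{w(z)}\le Ce^{-\gamma|x-x'|-\eta|y-y'|}. \tag{13}
$$

For small $\lambda$ it follows that $\lambda Qw\le w/2$, and so $N(z,z')\le2w(z)/w(z')$. Taking $y_0=y'$ gives Eq. (11).

Let $N_+$ be the series with $Y_-$ omitted, and let $c_0$ be the constant $c$ of Lemma 1 for $\eta=\kappa/2$. The weight $e^{c_0x/4}$ gives in the same way $N_+(z,z')\le2e^{-c_0(x'-x)/4}$. This is at most $2e^{-2\kappa M}$ when $x'-x\ge DM$ and $D\ge8\kappa/c_0$.

Now $N=N_++\lambda N_+|Y_-|^sN$ and $N_+\le N$. By Eq. (11) and Lemma 1, the last term is $\lesssim e^{-\kappa(2M-y-y')}$. The second bound in Eq. (12) follows by exchanging the edges. ∎

The next step extends the weak-disorder fractional-moment argument of Aizenman [11,12] from matrix elements to determinants. Other determinantal estimates for localized systems appear in Ref. [13].

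**Lemma 3.** *Let the $v_z$ be independent, each with decoupling constant at most $\lambda$. Let $F_0$ consist of $k$ columns of $G_0$ or $\Phi$, restricted to $\Lambda$, and put $F=(1+G_0V)^{-1}F_0$. Then*

$$
\mathbb E\big|\det[F(z_i,j)]\big|^s\le\operatorname{per}\big[(N|F_0|^s)(z_i,j)\big], \tag{14}
$$

*where* per *denotes the permanent.*

*Proof.* Fix $z_2,\dots,z_k$, and let $\Delta(z)$ be the determinant with $z_1=z$. Adding $u$ to $v_z$ divides the row $F(z,\cdot)$ by $1+uG(z,z)$, and adds multiples of that row to the other rows. Hence $\Delta(z)$ is simply divided by $1+uG(z,z)$. By Eq. (3),

$$
\mathbb E|v_z\Delta(z)|^s\le\lambda\,\mathbb E|\Delta(z)|^s . \tag{15}
$$

This also holds conditionally on the other potentials.

Insert $F=F_0-G_0VF$ in the first row. If $\Delta_j$ denote the cofactors of that row, then

$$
\mathbb E|\Delta(z)|^s\le\sum_j|F_0(z,j)|^s\,\mathbb E|\Delta_j|^s+\lambda\sum_\xi Q(z,\xi)\,\mathbb E|\Delta(\xi)|^s .
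$$

Iteration and induction on $k$ give Eq. (14), provided the moments are finite.

To ensure finiteness, first replace $V$ by $V-i\alpha$ on $\Lambda$, with $\alpha>0$. Flux balance bounds $F$ uniformly in $V$, and Eq. (15) holds with $\lambda+\alpha^s$. Then let $\alpha\to0$ and use Fatou's lemma. ∎

*Proof of the upper bounds.* Expand a $k\times k$ minor of $r=-i\Phi_-^\dagger V\Psi_+$ by the Cauchy–Binet formula. It becomes a sum, over sets $Z$ of $k$ sites, of a minor of $\Phi_-^\dagger$ times $\prod_{z\in Z}v_z$ times a minor of $\Psi_+$.

Remove the factors $v_z$ by Eq. (15). By Lemmas 1–3, the $s$th moment of each term is

$$
\lesssim\prod_{z\in Z}e^{-\kappa(M-y)}e^{-\kappa y}=e^{-k\kappa M}.
$$

There are polynomially many terms. The product $r_1\cdots r_k$ is at most 1, and at most the sum of the moduli of the minors of $r$. Therefore

$$
\mathbb E(r_1\cdots r_k)\le\mathbb E(r_1\cdots r_k)^s\lesssim e^{-k\kappa M}.
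$$

For small $\eta$ this is Eq. (6). Markov's inequality gives the upper bound in Eq. (5). ∎

For the lower bound, we will build $k$ resonant mirrors inside a random background. Clearing the whole sample would cost a factor exponential in its area, so we need to know how a typical background behaves.

**Lemma 4.** *Outside an event of probability $e^{-\sqrt M}$, the following hold throughout $\Lambda$.*

*(a) $|G|$ obeys the bounds (11) and (12). Also $|\Psi_+(z)|\lesssim e^{-\kappa y}$, $|\Psi_-(z)|\lesssim e^{-\kappa(M-y)}$ and $\|r\|\lesssim e^{-\kappa M}$.*

*(b) Let $M<x<L-M$ and $y\le y_1\le M$. There is a site $z'$ in row $y_1$ or $y_1+1$, with $|x'-x|\le y_1-y$, such that $|G(z',z)|\gtrsim e^{-\kappa(y_1-y)}$. The same holds for $|G(z,z')|$, possibly with another $z'$.*

*(c) $|\Psi(z)|\gtrsim|G(z,b)|\,|\Psi(b)|$ for all sites $z,b$.*

*In addition:*

*(d) Redrawing the potential on a given set of at most $\ln^5M$ sites changes the modulus of every entry of $G$ and $\Psi$ by a factor between $e^{-\eta M}$ and $e^{\eta M}$, except with probability $e^{-\sqrt M}$.*

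We call a sample satisfying (a)–(c) *regular*.

*Proof.* Part (a) follows from the preceding moment bounds, Markov's inequality and a union bound.

For (b), solve $(H-E)q=\delta_z$ upward, row by row, with $q=0$ on rows up to $y$. The solution is supported in a cone above $z$. For $V=0$, its Fourier transform on row $y+n$ has modulus $|\chi_{p+y\theta}(n)|$. The sum of $|q|^s$ over that row is then at most $Ce^{(\kappa+\eta)n}$.

With disorder, $q(\xi)$ depends only on lower rows and is independent of $v_\xi$. Put

$$
a_n=e^{-(\kappa+\eta)n}\sum_{\xi\in\text{row }y+n}\mathbb E|q(\xi)|^s .
$$

Variation of constants gives $a_n\le C+C\lambda\sum_{j<n}a_j$. Thus $a_n\le Ce^{\eta n}$ for small $\lambda$.

Let $\psi$ be $G(\cdot,z)$ or $G^\dagger(\cdot,z)$, extended by zero to row $M+1$. Both solve $(H-E)\psi=\delta_z$ in the strip. Green's identity on the rows up to $y_1$ reads

$$
\psi(z)=\sum_{x'}\big[\bar q(x',y_1)\psi(x',y_1+1)-\bar q(x',y_1+1)\psi(x',y_1)\big].
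$$

By Markov's inequality, (b) follows once $|G(z,z)|\gtrsim1$.

The Schur complement formula expresses $1/G(z,z)$ as $v_z-E$ minus at most 16 Green function entries, multiplied by phases, of the system with $z$ deleted. For a bounded density, an entry between random sites has an $s$th moment bounded in terms of $s$ and $\|\rho\|_\infty$ [11]. Hence $\mathbb E|G(z,z)|^{-s}\le C$, which completes (b).

For (d), each entry is a fractional linear function of any one potential. Let $v,v'$ be independent copies. The event $|v-\zeta|>e^u|v'-\zeta|$ requires either $|v'-\zeta|\le e^{-u/2}$ or $|v-v'|\ge(e^u-1)e^{-u/2}$. Its probability is therefore at most $Ce^{-u/4}$, uniformly in $\zeta$. Redraw the sites one at a time, with $u=\eta M/(2\ln^5M)$, and sum the probabilities. The total is much smaller than $e^{-\sqrt M}$.

For (c), redraw $v_b$. Then

$$
\Psi'(z)-\Psi(z)=-(v_b'-v_b)\,G(z,b)\Psi'(b).
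$$

By the proof of (d), $|\Psi'|\approx|\Psi|$ at both sites. Also $|v'_b-v_b|\ge e^{-\eta M}$, except with exponentially small probability. ∎

The mirrors must reflect different channels. The last tool lets us rotate the channels between one mirror and the next.

**Lemma 5.** *For every $\delta'>0$ there are a finite set $P$ in the clean half-plane and finitely many potentials on $P$ whose scattering matrices are $\delta'$-dense in $U(\nu)$. Their values can be confined to any given neighborhood of zero.*

*Proof.* Put $a_z=\Phi_+(z)^\dagger\in\mathbb C^\nu$. A single impurity at $z$ fixes $a_z^\perp$ and multiplies $a_z$ by

$$
\frac{1+v\overline{G_0(z,z)}}{1+vG_0(z,z)}.
$$

If $a_z\neq0$, small values of $v$ produce an interval of phases around zero.

For impurities far apart in $x$, $K$ is negligible between them and $Y_+$ is triangular. Their scattering matrix therefore approaches the ordered product of the individual ones. Moreover $a_{x,y}=\mathsf T^xa_{0,y}$ with $\mathsf T=\operatorname{diag}(e^{-ip_j})$, and arbitrarily high powers of $\mathsf T$ come arbitrarily close to 1. We can thus approximate every element of the closed group generated by the matrices $\exp(i\alpha a_za_z^\dagger)$, $\alpha\in\mathbb R$.

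Join two nonzero vectors $a_z$ when they are not orthogonal. The components of this graph span mutually orthogonal subspaces, which $\mathsf T$ permutes. The vectors $a_{x,1}$ span $\mathbb C^\nu$, by the Vandermonde determinant, so the permutation is transitive. The total current of the modes is

$$
2\,\mathrm{Im}\sum_ye^{i\theta y}a_{1,y}^\dagger a_{0,y}=\nu\ne0 .
$$

Hence $\mathsf T$ fixes a component, and the graph is connected.

Finally, let $X$ be a subspace and $a$ a vector in neither $X$ nor $X^\perp$. Commutators show that $\mathfrak u(X)$ and $iaa^\dagger$ generate $\mathfrak u(X+\mathbb Ca)$. Connectedness and induction on $\dim X$ give the whole of $U(\nu)$. Compactness gives a finite family. ∎

*Proof of the lower bound.* Fix $0<\beta\le\min(1/10,\ \epsilon/6\kappa)$, and take $\eta$ much smaller than $\beta$. Let $\delta'$ be much smaller than $\delta$, and set $A_0=3\nu(D+3)$.

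*Step 1: choosing the sites.* Choose columns $x_1<\dots<x_k$, and two further columns between each consecutive pair. All these columns can be placed at least $(D+3)M$ from one another and from the ends of the sample. At the two intermediate columns put copies of the set $P$ of Lemma 5, one on the lower edge and one on the upper edge.

In a regular sample, start at $b_i=(x_i,1)$ and apply Lemma 4(b) three times. This gives sites $z_i$, $z_i'$ and $b_i'$, within horizontal distance $M$ of $b_i$. They lie in rows $(\tfrac12-\beta)M+O(1)$, $(\tfrac12+\beta)M+O(1)$ and $M$, and they satisfy

$$
|G(z_i,b_i)|,\ |G(z_i',b_i')|\gtrsim e^{-(1/2-\beta)\kappa M},\qquad |G(z_i',z_i)|\gtrsim e^{-2\beta\kappa M}. \tag{16}
$$

There are only polynomially many choices of these sites. Fix a deterministic choice for which Eq. (16) holds with probability at least $M^{-C}$.

*Step 2: clearing small boxes.* Let $\ell=\lceil\ln^2M\rceil$. Redraw the potential in boxes of radius $\ell$ around the chosen sites and the copies of $P$. Condition all the new values to satisfy $|v|\le e^{-\ell}$. This condition is independent of the original sample and has probability at least $e^{-C\ell^3}$.

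Lemma 3 applies to the conditioned law, whose decoupling constants satisfy $\lambda_\xi\le e^{-s\ell}$ inside the boxes. For $z,z'$ at bounded distance from the center of one box, Eqs. (13)–(15) give

$$
\mathbb E|G(z,z')-G_0(z,z')|^s\le\frac2\lambda\sum_\xi Q(z,\xi)\,\lambda_\xi\frac{w(\xi)}{w(z')}\le Ce^{-c'\ell}
$$

with $c'>0$. Thus $G=G_0+o(1)$ at these sites, except with conditional probability smaller than every power of $M$. The exceptional events of Lemma 4 also remain smaller than every power after conditioning.

By Lemma 4(d), we obtain a set of regular samples, of unconditional probability at least $e^{-C\ell^3}$, in which the boxes are cleared, Eq. (16) holds, and $G=G_0+o(1)$ near each center.

In these samples $|\Psi(b_i)|^2=2\,\mathrm{Im}\,G(b_i,b_i)$ is bounded below, and so is $|\Psi(b_i')|^2$. Parts (a) and (c) of Lemma 4 give

$$
\Gamma_i:=|\Psi(z_i)|^2\approx e^{-(1-2\beta)\kappa M},\qquad \Gamma_i':=|\Psi(z_i')|^2\approx e^{-(1-2\beta)\kappa M}. \tag{17}
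$$

Let $Z=\{z_1,z_1',\dots,z_k,z_k'\}$, and let $\hat\Psi$ be the matrix with the unit rows $\Psi(z)/|\Psi(z)|$, $z\in Z$. By Lemma 4(a), the rows at $z_i$ lie in the $+$ block and those at $z_i'$ lie in the $-$ block, up to errors $\lesssim e^{-2\beta\kappa M}$.

*Step 3: making the rows orthogonal.* Add one of the potentials of Lemma 5 on a lower copy of $P$. Since $G_{PP}$ converges to its half-plane value, the matrix $\mathcal T$ in Eq. (8) is bounded.

By Lemma 4(a), $|G(z,P)|\lesssim e^{-\kappa M}$ for sites at least $DM$ to the left of $P$, and $|G(P,z)|\lesssim e^{-\kappa M}$ for sites at least $DM$ to the right. Hence Green function entries between such sites on the same side change by $\lesssim e^{-\kappa M}$. So do the rows $\Psi(z)$ on the left.

On the right, Eqs. (7) and (8) give, with the same error,

$$
\Psi'(z)=\Psi(z)\big[1-i\Psi(P)^\dagger\mathcal T\Psi(P)\big].
$$

By Eq. (7), $\Psi(P)\Psi(P)^\dagger$ converges to its clean value, while $\Psi_-(P)\to0$. Hence $\Psi_+(P)=\Phi_+(P)O+o(1)$ for some $O\in U(\nu)$. The bracket therefore equals $(O^\dagger S_PO)\oplus1+o(1)$, where $S_P$ is the chosen half-plane scattering matrix.

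Proceeding from left to right, we can now rotate each row at $z_{i+1}$ until it is orthogonal, within $O(\delta')$, to the rows at $z_1,\dots,z_i$. This is possible because $i<\nu$. Do the same on the upper edge, from right to left. The result is

$$
\hat\Psi\hat\Psi^\dagger=1+O(\delta'). \tag{18}
$$

Each operation loses only a constant factor in probability. Indeed, one of the finitely many potentials works for a fixed fraction of the samples, and by (H3) translation by that potential reduces their density by at most a constant factor. After each operation we discard the samples that are no longer regular.

We call the resulting samples *prepared*. They retain Eqs. (16) and (17), the block structure of $\hat\Psi$, and $G(z,z)=g+o(1)$ on $Z$. Their probability is at least $e^{-C\ell^3}$.

*Step 4: tuning the mirrors.* In a prepared sample, add a potential $V'$ on $Z$. By Eqs. (7) and (8),

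$$
S^{-1}S'=1-i\hat\Psi^\dagger\Big(\mathsf H+\frac i2\hat\Psi\hat\Psi^\dagger\Big)^{-1}\hat\Psi, \tag{19}
$$

where

$$
\mathsf H(z,z')=\frac{\big[V'^{-1}+\tfrac12(G+G^\dagger)\big](z,z')}{|\Psi(z)|\,|\Psi(z')|}.
$$

For sites in different pairs, Lemma 4(a) shows that one of $|G(z,z')|$ and $|G(z',z)|$ is $\lesssim e^{-\kappa M}$. Equations (7), (17) and (18) then give $\mathsf H(z,z')=O(\delta')$.

Within pair $i$, the off-diagonal entry has modulus

$$
\tau_i\approx e^{(1-4\beta)\kappa M},
$$

by Eqs. (7), (16), (17) and Lemma 4(a). The two diagonal entries are at our disposal. Choose them as

$$
\mu_i+\tau_ie^{\alpha_i},\qquad \mu_i+\tau_ie^{-\alpha_i},\qquad\text{with}\quad 0\le\mu_i\le\frac{\delta}{4t_i},\quad|\alpha_i|\le\delta'. \tag{20}
$$

The block of pair $i$ then has eigenvalues $\mu_i$ and $\mu_i+2\tau_i\cosh\alpha_i$. The eigenvector for $\mu_i$ has weight $\tfrac12+O(\delta')$ on each site.

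Write the inverse in Eq. (19) in the eigenbasis of these blocks. By the Schur complement formula, its restriction to the $k$ lower eigenvectors is

$$
\big[\operatorname{diag}(\mu_i+i/2)+O(\delta')\big]^{-1},
$$

and all its other entries are $O(1/\min_i\tau_i)$.

In the reflection block of Eq. (19), this $k\times k$ matrix is multiplied on each side by a matrix whose $k$ singular values are $2^{-1/2}+O(\delta')$. The product thus has singular values $(1+O(\delta'))(1+4\mu_i^2)^{-1/2}$, which is the Breit–Wigner form.

The unitary matrix $S$ has reflection $\lesssim e^{-\kappa M}$, so multiplying by it changes these values negligibly. Since $t_1\ge\dots\ge t_k$, the tuned sample satisfies

$$
r_j\ge\frac{(1-C\delta')\,t_j}{\sqrt{t_j^2+\delta^2/4}}-e^{-(1-5\beta)\kappa M}
\ge\frac{1-C\delta'}{1-\delta/2}\,t_j-e^{-(1-5\beta)\kappa M}>t_j
$$

for all $j\le k$. The last inequality uses $\delta'\ll\delta$ and $t_j\ge e^{-(1-6\beta)\kappa M}$.

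It remains to estimate the probability of the tuning. For pair $i$, the region (20) has area at least $\delta\delta'\tau_i/t_i$, because its Jacobian is $2\tau_i\cosh\alpha_i$.

Throughout this region $\mu_i\ll\tau_i$. The diagonal entries, multiplied by $\Gamma_i$ or $\Gamma_i'$, are therefore $\lesssim e^{-2\beta\kappa M}$. Hence $1/V'(z)=-g+o(1)$, and the required potentials are $v_*+o(1)$, where $\rho$ is bounded below.

Converting to the variables $v_{z_i},v_{z_i'}$ multiplies the area by a factor comparable to $\Gamma_i\Gamma_i'$. Given the potential outside $Z$, the tuning thus has probability

$$
\gtrsim\prod_{i=1}^k\frac{\Gamma_i\Gamma_i'\tau_i}{t_i}\approx\prod_{i=1}^k\frac{e^{-\kappa M}}{t_i}.
$$

This holds for every configuration outside $Z$ that extends to a prepared sample. Such configurations have probability at least $e^{-C\ell^3}=e^{-o(M)}$. For small $\eta$, the lower bound in Eq. (5) follows. ∎

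To summarize, we have proved a large-sample form of the one-by-one rule for any number of edge states, together with the joint law that underlies it. Losing an edge state costs the tunneling amplitude $e^{-\kappa M}$ in probability. These costs multiply, and the loss of some channels leaves the rest exponentially close to perfect. Some tail in the disorder is necessary: if all $|v_z|$ are sufficiently small, Lemma 2 with $s=1$ sums the Born series and gives $\|r\|\lesssim e^{-\kappa M}$ in every sample.

We close with the limits of the result. At fixed disorder, the rates are determined only to within $\epsilon$; chains of resonances [8] are expected to shift them slightly. The proof does not cover rational flux, the honeycomb lattice, or the strong uniform disorder simulated in Ref. [3]. It also concerns the interior of a plateau, where failures are rare. It therefore does not decide whether extended states float upward at a plateau transition [14], or whether lattice models pass directly from a high plateau to the insulator [15].
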